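\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}\newcommand{\cS}{\mathcal S}\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cD}{\mathcal D}\newcommand{\cY}{\mathcal Y}
\newcommand{\gfr}{\mathfrak g}\newcommand{\hfr}{\mathfrak h}\newcommand{\zfr}{\mathfrak z}
\newcommand{\ufr}{\mathfrak u}\newcommand{\lfr}{\mathfrak l}\newcommand{\tfr}{\mathfrak t}
\newcommand{\TT}{\mathbb T}\newcommand{\LL}{\mathbb L}\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\bG}{\mathbf G}\newcommand{\am}{\alpha_{\max}}
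\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}

\title{The exact range of the theorem of Narasimhan and Ramanan for principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field of characteristic $p\geq 0$. Let $\cM^s$ be the stack of stable torsors on $X$ under an almost simple, simply connected group $G$. We determine all $(G,g,p)$ for which $H^i(X,\cT_X)\to H^i(\cM^s,\cT_\cM)$ is bijective for $i=0,1,2$. We then show that, with $c=(g-1)\min_P\dim G/P\ge2$, this map is bijective for $i\le 2c-4$ and is not surjective for $i=2c-3$. The second result assumes that $p$ does not divide the order of the centre, and that $p=0$ or $p>\dim G$ if $G$ is exceptional.
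\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$, and $X$ is a smooth connected projective curve over $k$ of genus $g\ge2$. The group $G$ is almost simple and simply connected, with Lie algebra $\gfr$ and scheme-theoretic centre $Z(G)$. We write $\cM\supset\cM^{ss}\supset\cM^s$ for the stacks of all, of semistable and of stable $G$-torsors on $X$.

Let $E$ be the universal torsor, and let $\mathrm{pr}$ and $q$ be the projections of $X\times\cM$ to $X$ and $\cM$. Put $\cT_\cM=R^1q_*E(\gfr)$. The Kodaira--Spencer class $\rho\in\Ext^1(\mathrm{pr}^*\cT_X,E(\gfr))$ induces maps
\[
\kappa^i\colon H^i(X,\cT_X)\longrightarrow H^{i+1}(X\times\cM^s,E(\gfr))\longrightarrow H^i(\cM^s,\cT_\cM).
\]
The main theorem of Balaji and Pandey \cite[Theorem 6.9]{BP} says that $\kappa^0,\kappa^1,\kappa^2$ are bijective under two hypotheses: $g\ge4$ ($g\geq5$ for $\SL_2$), and $p$ is prime to $|Z(G)|$ and to the coefficients of the highest root. Our purpose is to find the exact limits of this statement. Put
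\[
d=d(G)=\min\{\dim G/P: P\subsetneq G\text{ parabolic}\},\qquad c=(g-1)d .
\]
We prove the following (Theorem \ref{main} and Corollary \ref{iff}).
\begin{enumerate}
\item[(i)] \emph{The maps $\kappa^0,\kappa^1,\kappa^2$ are all bijective if and only if $p\nmid|Z(G)|$ and $(G,g)$ is none of $(\SL_2,2)$, $(\SL_2,3)$, $(\SL_3,2)$.}
\item[(ii)] \emph{Suppose that $c\ge2$ and that}
\begin{equation}\tag{$*$}\label{star}
p\nmid|Z(G)|,\quad\text{and}\quad p=0\text{ or }p>\dim G\text{ if $G$ is exceptional.}
\end{equation}
\emph{Then $\kappa^i$ is bijective for all $i\le 2c-4$, and $\kappa^{2c-3}$ is not surjective.}
\item[(iii)] \emph{For every $p$, and in the range $i\le c-2$, the dimension of $H^i(\cM^s,\cT_\cM)$ is $z(g+1)$ for $i=0$, is $3g-3+zg$ for $i=1$, and is $0$ for $i\geq2$. Here $z=\dim\Lie Z(G)$.}
\end{enumerate}
For $G_2$, $F_4$ and $E_8$, statement (i) puts no restriction on $p$ or $g$. For classical groups, (i) and (ii) locate the first degree in which $\kappa^i$ fails to be bijective, in every characteristic and genus. For exceptional groups with $0<p\le\dim G$ and $p\nmid |Z(G)|$ we prove only (i) and (iii), and the first failure is left undetermined. We do not treat the parahoric and quasi-split variants in \cite{BP}.

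The subject begins with Narasimhan and Ramanan \cite{NR2}, who treated vector bundles of coprime rank and degree; see also \cite{Hi,BV}. In characteristic zero the cohomology of $\cM$ and of $\cM^{ss}$ follows from the work of Teleman \cite{Te1,Te2}. The complement of $\cM^s$ has codimension $c$, so a Hartogs argument, as used in \cite{BP}, reaches only about half of the range in (ii). To our knowledge (ii) is new even over $\mathbb C$.

Our computation on $\cM$ uses a parahoric correspondence, an idea taken from \cite{BP}. It needs the vanishing of $H^{>0}(\cM,\cO)$. The argument for this in \cite[proof of Theorem 6.7]{BP} computes the coherent cohomology of the ind-scheme $G(X-x)$, whereas the spectral sequence used there involves its group cohomology. We therefore include a proof, modelled on the contractibility of spaces of rational maps \cite{Ga}. The longer range comes from a duality on the moduli space, which we obtain by the weight argument of \cite{Te2,HL}. In characteristic zero its local content is close to Van den Bergh's theorem on modules of covariants \cite{VdB}. In characteristic $p$ we replace linear reductivity by good filtrations, as is done for rings of invariants in \cite{Ha}. The extra classes in degree $2c-3$ are constructed from theta functions.

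\section{Group theoretical preliminaries}

Fix a maximal torus $T$ and a Borel subgroup $B\supset T$. The roots of $B$ are taken to be negative. Let $\Phi$ be the root system and $\am$ the highest root. The values of $d$ are as follows.
\[
\begin{array}{c|cccccccc}
G&A_r&B_r,\ C_r&D_r\ (r\ge4)&G_2&F_4&E_6&E_7&E_8\\\hline
d&r&2r-1&2r-2&5&15&16&27&57
\end{array}
\]
For dominant $\mu$ put $\nabla(\mu)=\Ind_B^G\mu$. A module over a connected reductive group is called \emph{good} if it has a filtration with quotients of this form. We use the following facts from \cite[II.4, II.5]{Ja}. One has $R^{>0}\Ind_B^G\mu=0$ for dominant $\mu$, and $\RG(G,V)=\RG(B,V)$ for every $G$-module $V$. Good modules have no higher cohomology. They are closed under direct summands, tensor products and cokernels of injections.

Put $\zfr=\Lie Z(G)=\gfr^G$ and $z=\dim\zfr$. Thus $\zfr$ is the common kernel in $\tfr$ of the simple roots, and $z>0$ exactly when $p$ divides $|Z(G)|$. The next computation follows the method of \cite{De}.

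\begin{lem}\label{groupcoh}
The spaces $H^0(G,\gfr)$ and $H^1(G,\gfr)$ have dimension $z$, and $H^i(G,\gfr)=0$ for $i\ge2$.
\end{lem}
\begin{proof}
We compute $\RG(B,\mu)$ for the weights $\mu$ of $\gfr$. It is $k$ for $\mu=0$, it is $0$ for a positive root, and it is $k[-1]$ for the negative of a simple root.

Let $\beta$ be a positive root which is not simple. Choose a simple root $\alpha$ with $r=\langle\beta,\alpha^\vee\rangle>0$, and let $P_\alpha\supset B$ be the corresponding minimal parabolic. The complex $R\Ind_B^{P_\alpha}(-\beta)$ is concentrated in degree $1$, with weights $-(\beta-j\alpha)$ for $0<j<r$. If $r=1$, which is always so when $\beta$ is short, we get $\RG(B,-\beta)=0$. If $r>1$, the roots $\beta-j\alpha=s_\alpha\beta+(r-j)\alpha$ are short, positive and not simple, so again $\RG(B,-\beta)=0$.

Hence $\RG(G,\gfr)$ lies in degrees $0$ and $1$ and has Euler characteristic zero.
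\end{proof}

\section{The cohomology of the structure sheaf}

For a presheaf of spaces $F$ on $k$-schemes of finite type, put $\RG(F,\cO)=\operatorname{holim}_{S\to F}\RG(S,\cO)$. This agrees with the usual cohomology on algebraic stacks, is unchanged by \'etale sheafification, and turns homotopy colimits into homotopy limits.

Call an open subset of $X\times S$ a \emph{domain} if it meets every fibre over $S$. Let $\cG(S)$ be the direct limit of the groups $G(U)$ over all domains $U$.

\begin{lem}\label{rat}
For every $S$ we have $\RG(\cG\times S,\cO)=\RG(S,\cO)$.
\end{lem}
\begin{proof}
Regard the big cell $C\subset G$ as an open subset of an affine space. We start with a remark. Let $Y$ be of finite type, and let $W\subset X\times Y\times C$ be an open subset which maps onto $Y$. Then there is a rational map $a\colon X\dashrightarrow C$ such that $\{(x,s):(x,s,a(x))\in W\}$ is a domain. Indeed, noetherian induction gives finitely many distinct points $x_i\in X$, and points $a_i\in C$, such that the open sets $\{s:(x_i,s,a_i)\in W\}$ cover $Y$. Any $a$ with $a(x_i)=a_i$ will do.

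Fix a nonconstant $f\in k(X)$. The function $\sigma=t/(t+f)$ is regular on a domain of $X\times\PP^1$. It equals $0$ at $t=0$ and $1$ at $t=\infty$. Let $y\in\cG(Y)$. By the remark we can choose $a$ such that $ay$ takes values in $C$ on a domain. Applying the remark to $Y\times\PP^1$, we can then choose $b\colon X\dashrightarrow C$ such that $(1-\sigma)ay+\sigma b$ takes values in $C$ on a domain. Put
\[
y'=a^{-1}\bigl((1-\sigma)ay+\sigma b\bigr)\in\cG(Y\times\PP^1).
\]
Write $\langle y\rangle\subset\cG$ for the image presheaf of $y$. The same formula defines a map $\langle y\rangle\times\PP^1\to\langle y'\rangle$, which is the inclusion at $t=0$ and is constant at $t=\infty$. Since $\RG(\PP^1,\cO)=k$, these two maps agree on cohomology.

The subpresheaves $\langle y\rangle$ form a directed system with union $\cG$. We have shown that the inverse system $H^j(\langle y\rangle\times S,\cO)$ is pro-isomorphic to $H^j(S,\cO)$ for each $j$. The lemma follows.
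\end{proof}

For a relative effective divisor $D\subset X\times S$, let $\Gr_D\to S$ be the Beilinson--Drinfeld Grassmannian of torsors trivialised off $D$. It is an increasing union of projective $S$-schemes $Y_m$. It is formally smooth over $S$, since torsors on a curve and trivialisations over an affine scheme both lift across nilpotent thickenings.

\begin{lem}\label{BD}
If $S$ is smooth, then $\RG(\Gr_D,\cO)=\RG(S,\cO)$.
\end{lem}
\begin{proof}
We may assume that $S$ is affine. Let $s$ be a geometric point. The fibre of $\Gr_D$ at $s$ is a product of affine Grassmannians. As $G$ is simply connected, each of these is the scheme-theoretic union of its Schubert varieties, and a Schubert variety has no higher cohomology of $\cO$ (\cite{Fa}, \cite[Theorems 6.1 and 8.4]{PR}).

We claim that the system $\Tor_j^{\cO_S}(\cO_{Y_m},k(s))$ is pro-zero for $j>0$. Write an affine open subset of $Y_m$ as $\Spec A/I$, where $A$ is a polynomial ring over $\cO(S)$. By the Artin--Rees lemma, $\Tor_j(A/I^r,k(s))\to\Tor_j(A/I,k(s))$ is zero for large $r$. By formal smoothness, the map $\Spec A/I\to Y_{m'}$ factors through $\Spec A/I^r$ for large $m'$. This proves the claim.

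Let $K_m$ be the cone of $\cO(S)\to\RG(Y_m,\cO)$. It is a perfect complex. By the two preceding paragraphs, the cohomology of $K_m\otimes^Lk(s)$ is pro-zero in each degree. So $\operatorname{hocolim}K_m^\vee$ has zero derived fibre at every point of $S$, and is therefore zero. Its dual is $\operatorname{holim}K_m$.
\end{proof}

\begin{prop}\label{O}
In every characteristic, $\RG(\cM,\cO)=k$.
\end{prop}
\begin{proof}
Let $\Gr^{\rm rat}$ classify torsors with a trivialisation on an unspecified domain. By \cite[Theorem 3]{DS}, every family of torsors has such a trivialisation \'etale locally on the base. Thus $\Gr^{\rm rat}\to\cM$ is \'etale locally a product with $\cG$, and Lemma \ref{rat} gives $\RG(\cM,\cO)=\RG(\Gr^{\rm rat},\cO)$.

Let $\Div=\coprod_r\Sym^rX$ be the monoid of effective divisors, and let $\Gr_{\Div}$ be the Grassmannian of the universal divisor. The monoid acts on $\Gr_{\Div}$ by enlarging the divisor. On $S$-points, the category of this action is a disjoint union of directed posets. There is one poset for each element of $\Gr^{\rm rat}(S)$ whose trivialisation is defined off a relative divisor. Zariski locally on $S$ every element has this property. Hence the bar construction $\Gr_{\Div}\times\Div^\bullet$ computes the cohomology of $\Gr^{\rm rat}$.

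By Lemma \ref{BD}, this bar construction has the same cohomology as $\Div\times\Div^\bullet$. The latter is the bar construction of $\Div$ acting on itself, which is contractible.
\end{proof}

\section{The Kodaira--Spencer map on the whole stack}

The characteristic is arbitrary in this section.

\subsection{A parahoric correspondence}
Fix $x\in X$ and a local parameter $\tau$ at $x$. Let $h\colon\widetilde\cM=E_x/B\to\cM$ be the stack of torsors with Iwahori structure at $x$. Let $\cL_\mu$ be the line bundle on it attached to a weight $\mu$. The Iwahori subgroup and the root subgroup $U_{-\am}(\tau^{-1}k[[\tau]])$ generate a parahoric subgroup, whose stack of torsors we call $\cM'$. We obtain a correspondence
\[
\cM'\xleftarrow{\ \pi\ }\widetilde\cM\xrightarrow{\ h\ }\cM .
\]
The map $\pi$ is a $\PP^1$-bundle with relative cotangent bundle $\cL_{\am}$. The degree of $\cL_\mu$ on its fibres is $-\langle\mu,\am^\vee\rangle$.

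The fibre $\ell$ through the trivial torsor comes from the subgroup $\SL_2$ attached to $\am$. In the identity
\[
\begin{pmatrix}1&0\\ t/\tau&1\end{pmatrix}\begin{pmatrix}t^{-1}&-\tau\\0&t\end{pmatrix}=\begin{pmatrix}t^{-1}&-\tau\\ 1/\tau&0\end{pmatrix},
\]
the outer matrices parametrise the two standard charts of $\ell$. So the middle matrix $\psi$ is the transition function of the Iwahori torsor on $\ell$.

\begin{prop}\label{KS}
Pull-back from $BG$ and the class $\rho$ give an isomorphism
\[
\bigl(\RG(G,\gfr)\otimes\cO_X\bigr)\oplus\cT_X[-1]\xrightarrow{\ \sim\ }R\mathrm{pr}_*E(\gfr).
\]
\end{prop}
\begin{proof}
In any bounded range of degrees we may replace $\cM$ by an open substack of finite type whose complement has large codimension. Hence $R\mathrm{pr}_*E(\gfr)$ has quasi-coherent cohomology and commutes with derived base change to geometric points of $X$. After extending $k$, it suffices to prove the assertion on the fibre at a $k$-point $x$.

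For a $G$-module $V$, let $\Psi(V)$ be the cone of $\RG(G,V)\to\RG(\cM,E_x(V))$. Proposition \ref{O} gives $\Psi(k)=0$ and $\RG(\cM',\cO)=\RG(\widetilde\cM,\cO)=k$. For dominant $\mu\ne0$ we have $\Psi(\nabla(\mu))=\RG(\widetilde\cM,\cL_\mu)$. Pushing forward along $\pi$ gives $\Psi(\nabla(\am))=k[-1]$.

If there are two root lengths and $\mu$ is the dominant short root, then $\cL_\mu$ has degree $-1$ on the fibres of $\pi$, so $\Psi(\nabla(\mu))=0$. It follows that $\Psi$ kills every module whose weights are zero or short roots. The projection $\gfr\to\gfr_{\am}$ induces a map $\gfr\to\nabla(\am)$ whose kernel and cokernel are such modules. Therefore $\Psi(\gfr)=\RG(\widetilde\cM,\cL_{\am})=k[-1]$.

It remains to see that $\rho_x(\partial_\tau)$ has nonzero image in $H^1(\widetilde\cM,\cL_{\am})$. On $\ell$ it is represented, up to sign, by the cocycle
\[
(\partial_\tau\psi\cdot\psi^{-1})|_{\tau=0}=\begin{pmatrix}0&-t^{-1}\\0&0\end{pmatrix}.
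\]
The image of this cocycle generates $H^1(\ell,\cL_{\am})=H^1(\PP^1,\cO(-2))$.
\end{proof}

\subsection{The cohomology computations}
Let $\TT=Rq_*E(\gfr)[1]$ be the tangent complex of $\cM$, and let $\LL$ be its dual.

\begin{lem}\label{E0}
There is a $B$-torsor $E_0$ of degree zero with $H^0(X,E_0(\gfr))=\zfr$.
\end{lem}
\begin{proof}
Choose a $T$-torsor $E_T$ of degree zero such that $E_T(\alpha)$ is nontrivial for every root $\alpha$. Since $g\ge2$, we can choose a nonzero class $e_\alpha\in H^1(E_T(-\alpha))$ for each simple root $\alpha$. These classes define a torsor under the quotient of $B$ by its non-simple root groups. It lifts to a $B$-torsor $E_0$, because $X$ is a curve.

The filtration of $\gfr$ by height embeds $H^0(E_0(\gfr))$ in the kernel of the connecting map $\tfr\to\bigoplus_\alpha H^1(E_T(-\alpha))$. This map is $v\mapsto(\pm d\alpha(v)e_\alpha)_\alpha$, and its kernel is $\zfr$.
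\end{proof}

\begin{thm}\label{stack}
For all $i\ge0$,
\[
H^i(\cM,\cT_\cM)\simeq H^i(X,\cT_X)\oplus\bigl(\zfr\otimes H^{i+1}(X,\cO)\bigr)\oplus\bigl(H^1(G,\gfr)\otimes H^i(X,\cO)\bigr),
\]
where the first summand is embedded by $\rho$. Restriction to $\cM^s$ is bijective for $i\le c-2$ and injective for $i=c-1$.
\end{thm}
\begin{proof}
Locally $\TT$ is a complex of vector bundles $F^{-1}\to F^0$, and $\zfr\otimes\cO$ is a subbundle of $F^{-1}$ contained in the kernel. By Lemma \ref{E0}, the map $F^{-1}/(\zfr\otimes\cO)\to F^0$ is injective on the fibre at $E_0$. Since $\cM$ is smooth and connected, the map is injective everywhere as a map of sheaves.

Thus $\cT_\cM$ has projective dimension at most one and is locally free near $E_0$, and there is an exact triangle $\zfr\otimes\cO[1]\to\TT\to\cT_\cM$. By Proposition \ref{O}, for $i\geq0$ we get
\[
H^i(\cM,\cT_\cM)=H^i(\cM,\TT)=H^{i+1}(X\times\cM,E(\gfr)).
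\]
The formula now follows from Proposition \ref{KS} and Lemma \ref{groupcoh}.

A torsor which is not stable has a reduction to a maximal parabolic $P$ for which the bundle of nilradicals has degree $\delta\geq0$. The stack of such $P$-torsors is irreducible of dimension $(g-1)\dim P-\delta$. Its image has codimension at least $(g-1)\dim G/P+\delta\ge c$. So a component of $\cM-\cM^s$ of codimension $c$ has $\delta=0$ and contains $E_0$, and $\cT_\cM$ is locally free at its generic point. Hence $\cT_\cM$ has depth at least $c$ at every point of $\cM-\cM^s$. Its local cohomology therefore vanishes in degrees below $c$.
\end{proof}

\section{The semistable locus}\label{ss}

In this section and the next we assume \eqref{star} and $c\ge2$. In particular $\zfr=0$ and $\TT=\cT_\cM$. Put $n=(g-1)\dim G$ and $\omega=\det\LL$.

Let $W$ be the natural representation if $G$ is classical, and the adjoint representation otherwise. By \eqref{star} its trace form on $\gfr$ is nondegenerate. So $\gfr$ is a self-dual direct summand of $W\otimes W^*$, and $\LL=Rq_*(E(\gfr)\otimes\mathrm{pr}^*K_X)$.

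We recall the construction of the moduli space \cite{Ra,GLSS}, which is available under \eqref{star}. One has $\cM^{ss}=[R/\bG]$, with $R$ smooth and $\bG$ connected reductive. There is a good quotient $R\to M$, where $M$ is a normal projective variety of dimension $n$. The closed orbits are the polystable torsors, that is, those induced from stable torsors of degree zero under Levi subgroups. Write $\phi\colon\cM^{ss}\to M$ for the induced map and $\Sigma\subset M$ for the strictly semistable locus. Then $\cM^s=\phi^{-1}(M-\Sigma)$.

\subsection{Automorphism groups}

\begin{lem}\label{aut}
Let $H$ be the automorphism group of a point of $\cM$ or of $\widetilde\cM$, or the centraliser of a torus in such a group. Then $H$ is smooth and $p\nmid|\pi_0(H)|$.
\end{lem}
\begin{proof}
Consider the map $G\to\gfr$ which sends $a$ to the projection of $a_W-1$. It is equivariant and \'etale at $1$, and it carries $B$ into $\Lie B$. It therefore identifies the formal completion at $1$ of an automorphism group with the formal completion of its Lie algebra. This proves smoothness, which passes to centralisers of tori.

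As $p$ is good, there is Springer's equivariant isomorphism between the unipotent and the nilpotent variety, compatible with Borel subgroups \cite[\S9.3]{BR}. It turns a unipotent element of $H$ into a nilpotent section of $E(\gfr)$. Scaling this section joins the element to $1$ inside $H$. So all unipotent elements lie in $H^\circ$, which gives the second assertion.
\end{proof}

\subsection{Removing unstable strata}
The next lemma is the mechanism behind the quantization theorems of \cite{Te2,HL}. We give a proof valid in any characteristic. Put $\Theta=[\mathbb A^1/\Gm]$, where the coordinate on $\mathbb A^1$ has weight $-1$.

\begin{lem}\label{weights}
Let $\cY$ be a smooth quotient stack of finite type, $\cS\subset\cY$ a smooth closed substack with normal bundle $N$, and $F$ a perfect complex on $\cY$. Let $a\colon\Theta\times\cS\to\cS$ be a morphism which is the identity over the open point of $\Theta$. Suppose that $a^*N$ and $a^*(F\otimes\det N)$ have only negative weights along $B\Gm\times\cS$. Then $\RG_\cS(\cY,F)=0$.
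\end{lem}
\begin{proof}
The local cohomology of $F$ has an increasing exhaustive filtration whose quotients are, up to a common shift, the complexes $Q=F|_\cS\otimes\det N\otimes(\Sym^rN^\vee)^\vee$. On a fibre of $\Theta\times\cS\to\cS$, the complex $a^*Q$ is represented by graded free $k[t]$-modules generated in negative weights. Such modules have no invariants. Hence $\RG(\Theta\times\cS,a^*Q)=0$. The complex $\RG(\cS,Q)$ is a retract of this one.
\end{proof}

Let $\gamma\colon\Gm\to\Aut(E)$ be nontrivial. Write $E(\gfr)=\bigoplus_j\cE_j$ for the weight decomposition, and let $w$ be the largest weight. The weights of $\TT$ and $\LL$ at $E$ lie in $[-w,w]$. By Riemann--Roch, the determinant of the negative part of $\TT|_E$ has weight $-\eta$, where
\begin{equation}\label{eta}
\eta=\sum_{j>0}j\bigl((g-1)\operatorname{rk}\cE_j+\deg\cE_j\bigr).
\end{equation}
We have $(g-1)\sum_{j>0}\operatorname{rk}\cE_j\geq c\geq2$. Hence $\eta>w$ whenever $\deg\cE_j\geq0$ for all $j>0$. If $E$ is semistable, then all the $\cE_j$ have degree zero, and $\omega$ has weight zero.

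\begin{prop}\label{HN}
For $F=\TT$ or $\LL$ we have $\RG(\cM,F)=\RG(\cM^{ss},F)$.
\end{prop}
\begin{proof}
Consider the Harder--Narasimhan stratification \cite{Be,Sc}. Under \eqref{star} the canonical reduction has no infinitesimal deformations \cite{He}. So each stratum $\cS$ is isomorphic to a stack of $P$-torsors of fixed degree with semistable Levi quotient. Conjugation by a cocharacter which contracts $P$ to its Levi subgroup gives a map $a\colon\Theta\times\cS\to\cS$. At the limit points, $N$ is the negative part of $\TT$, and $\deg\cE_j>0$ for $j>0$ whenever $\cE_j\neq0$. Thus $\eta>w$, and Lemma \ref{weights} applies. Only finitely many strata affect a given degree, because their codimensions tend to infinity.
\end{proof}

\subsection{Duality}
Let $\omega_M^\bullet$ be the dualising complex of $M$.

\begin{prop}\label{duality}
For $F=\TT$ or $\LL$, the complexes $R\phi_*F$ and $R\phi_*(F^\vee\otimes\omega)$ are bounded with coherent cohomology, and
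\[
R\phi_*F\simeq R\mathcal{H}om\bigl(R\phi_*(F^\vee\otimes\omega)[n],\ \omega_M^\bullet\bigr).
\]
\end{prop}
\begin{proof}
Write $h^{-1}\cM^{ss}=[\widetilde R/\bG]$, where $\widetilde R\to R$ is a $G/B$-bundle. Choose a regular dominant weight $\chi$ which is nontrivial on the connected centre of each proper Levi subgroup containing $T$. Let $\cN\subset h^{-1}\cM^{ss}$ be the semistable locus for $\cL_\chi$ relative to $M$, and let $\psi\colon\cN\to M$ be the projection.

Suppose that a point $(E,b)$ of $\cN$ had a nontrivial $\Gm$ of automorphisms. Then $E$ would reduce to its centraliser, a proper Levi subgroup $L$. The torus $Z(L)^\circ$ would fix the flag $b$ and act nontrivially on the fibre of $\cL_\chi$, contradicting semistability. Closed semistable orbits have reductive stabilisers, so these stabilisers are finite, and all semistable points are stable. By Lemma \ref{aut}, $\cN$ is a smooth tame Deligne--Mumford stack. It is proper over $M$.

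Put $F'=F^\vee\otimes\omega$, and let $\omega_h$ be the relative canonical bundle of $h$. We claim that
\begin{equation}\label{quant}
R\psi_*h^*F=R\phi_*F,\qquad R\psi_*(h^*F'\otimes\omega_h)[\dim G/B]=R\phi_*F'.
\end{equation}
Since $\omega_\cN=h^*\omega\otimes\omega_h$, the proposition follows from \eqref{quant} and Grothendieck duality for $\psi$.

The equalities \eqref{quant} hold with $h^{-1}\cM^{ss}$ in place of $\cN$. So we must show that the unstable locus does not contribute, and we may work over an affine open subset of $M$. The unstable locus has a finite Kempf--Hesselink stratification \cite{Hes}, \cite[\S\S12--13]{Ki}. For each stratum there are a cocharacter $\gamma$ of $\bG$, with parabolic subgroup $\mathbf P$, and an open subset $Y$ of the smooth attracting variety of $\gamma$ which contains the limits of its points. Once the more unstable strata are removed, the stratum is the image of a proper map $\bG\times^{\mathbf P}Y\to\widetilde R$ which is injective on geometric points.

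This map is unramified. Its ramification locus is closed and invariant, so it suffices to check this at a $\gamma$-fixed point $(E,b)\in Y$. There the kernel of the differential is the negative part of $\Lie\Aut(E,b)$. By injectivity the points of $\Aut(E,b)$ lie in $\mathbf P$, and by Lemma \ref{aut} the group is smooth. So the negative part is zero.

Hence $\cS=[Y/\mathbf P]$ is a smooth closed substack, and $\gamma$ gives a map $\Theta\times\cS\to\cS$. At a fixed point, $N$ is the negative part of the tangent complex of $\widetilde\cM$. Let $e_+\geq0$ and $-e_-\leq0$ be the sums of the positive and of the negative weights on the relative tangent space of $h$. By \eqref{eta}, the weight of $\det N$ is $-\eta-e_-$, and that of $\omega_h\otimes\det N$ is $-\eta-e_+$. The weights of $F$ and $F'$ are at most $w<\eta$. Lemma \ref{weights} now gives \eqref{quant}.
\end{proof}

\subsection{Higher direct images}

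\begin{lem}\label{good}
Let $E$ be polystable, $H=\Aut(E)$ and $V=H^1(X,E(\gfr))$. Then $\Sym V^*$ and the fibres $E_x(\gfr)$ are good modules over the reductive group $H^\circ$.
\end{lem}
\begin{proof}
The group $H^\circ$ is reductive because the orbit of $E$ is affine. We may assume $p>0$.

\emph{Classical groups.} The vector bundle $E(W)$ is polystable. For $\SL_r$ this is clear. In the other cases it is semistable, since a maximal destabilising subbundle would be isotropic. If it were not polystable, the intersection of its socle and its radical would be an isotropic subbundle of degree zero which is not a direct summand. The orbit of $E$ would then not be closed.

Write $E(W)=\bigoplus F_i\otimes A_i$ with the $F_i$ stable and pairwise non-isomorphic. Up to a separable isogeny, the derived group of $H^\circ$ is a product of special linear, special orthogonal and symplectic groups. Each $A_i$ is trivial for it, or is the natural module of a factor, or the dual of one. Orthogonal factors occur only when $p\ne2$. The exterior powers of $A_i$ are therefore good \cite[4.9]{AJ}. It follows that good $\GL(A_i)$-modules are good over $H^\circ$: up to determinant twists, they have finite left resolutions by sums of summands of tensor products of exterior powers.

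By the Cauchy filtration, $\Sym(A_i\otimes A_j^*)$ is good. Both $V^*$ and $E_x(\gfr)$ are direct summands of sums of modules $A_i\otimes A_j^*$, and the assertion follows.

\emph{Exceptional groups.} A maximal torus $T_H$ of $H$ reduces $E$ to its centraliser $L$, which we may take to be a standard Levi subgroup. By maximality $T_H=Z(L)^\circ$. Let $\Pi$ be the set of weights of $T_H$ on $\gfr$. It contains the roots of $H^\circ$ and is stable under the Weyl group of $H^\circ$.

Let $\beta$ be a root of $H^\circ$ and let $\mu\in\Pi$. Choose a fundamental coweight of $G$ which is central in $L$ and pairs nontrivially with $\beta$, and pair it with the identity $\mu-s_\beta\mu=\langle\mu,\beta^\vee\rangle\beta$. We find that $|\langle\mu,\beta^\vee\rangle|$ is at most twice the largest coefficient of $\am$. In each exceptional type this is at most $|\Phi|/2$. The group $H^\circ$ has at most $|\Phi|/2$ positive roots, so the height of $\beta^\vee$ is at most $|\Phi|/2$. As $|\Phi|<p$, the dominant elements of $\Pi$ lie in the lowest alcove. Hence every module with weights in $\Pi$ is a direct sum of simple good modules \cite[II.5.6, II.4.13]{Ja}. This applies to $E_x(\gfr)$ and to $V^*$.

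By Riemann--Roch, the character of $V$ is that of $\Lie H\oplus\gfr^{\oplus(g-1)}$. So each simple summand $A$ of $V^*$ has $\dim A\le\dim G<p$. Each $\Lambda^jA$ is then a summand of $A^{\otimes j}$, and is good. The Koszul resolution of $\Sym^rA$ by the modules $\Sym^{r-j}A\otimes\Lambda^jA$, $j\geq1$, shows by induction that $\Sym^rA$ is good. Hence so is $\Sym V^*$.
\end{proof}

\begin{prop}\label{amplitude}
We have $R^j\phi_*(\LL\otimes\omega)=0$ for $j>1$, and $R^j\phi_*(\TT\otimes\omega)=0$ for $j>0$.
\end{prop}
\begin{proof}
As $X$ is a curve, it suffices to show that $E(\gfr)\otimes q^*\omega$ has no higher direct images on $X\times M$. Let $\Spec A\subset X\times R$ be the preimage of an affine open subset, and let $Q$ be the $A$-module of sections of this bundle. Let $I$ be the ideal of a closed orbit, corresponding to a pair $(x,E)$.

The group $H=\Aut(E)$ is smooth, so the conormal space of the orbit is $V^*\oplus k$. Therefore
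\[
H^j(\bG,I^rQ/I^{r+1}Q)=H^j\bigl(H,\ \Sym^r(V^*\oplus k)\otimes E_x(\gfr)\otimes\omega|_E\bigr).
\]
For $j>0$ this vanishes by Lemmas \ref{aut} and \ref{good}. So $H^j(\bG,I^rQ)\to H^j(\bG,Q)$ is surjective for all $r$.

By \cite[Theorems 1.1 and 1.5]{TK}, each cohomology group of a finite equivariant module over a finitely generated $\bG$-algebra is finite over the ring of invariants. Thus $\bigoplus_rH^j(\bG,I^rQ)$ is finite over $\bigoplus_r(I^r)^\bG$. For large $r$, the image of $H^j(\bG,I^rQ)$ therefore lies in $I^\bG H^j(\bG,Q)$. By Nakayama's lemma, $H^j(\bG,Q)$ vanishes at the maximal ideal $I^\bG$ of $A^\bG$. Every maximal ideal arises in this way.
\end{proof}

\section{Cohomology supported on the strictly semistable locus}

Put $s=n-2c+1$. The set $\Sigma$ is covered by the moduli of torsors of degree zero under maximal Levi subgroups $L$. These have dimension $(g-1)\dim L+1$, so $\dim\Sigma\le s$. Put
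\[
\cI=R^1\phi_*(\LL\otimes\omega).
\]
This sheaf is supported on $\Sigma$, since $\cM^s$ is a tame Deligne--Mumford stack by Lemma \ref{aut}.

\begin{prop}\label{local}
We have $H^i_\Sigma(M,R\phi_*\TT)=0$ for $i<2c-2$, and
\[
H^{2c-2}_\Sigma(M,R\phi_*\TT)\simeq H^s(M,\cI)^*.
\]
Moreover $H^i_\Sigma(M,R\phi_*\LL)=0$ for $i<2c-1$.
\end{prop}
\begin{proof}
By Proposition \ref{duality},
\[
\RG_\Sigma(M,R\phi_*\TT)=R\mathrm{Hom}\bigl(R\phi_*(\LL\otimes\omega)[n],\ R\underline\Gamma_\Sigma\,\omega^\bullet_M\bigr).
\]
By Proposition \ref{amplitude}, the first argument lies in degrees $\le1-n$, with $\cI$ in degree $1-n$. The second lies in degrees $\ge-s$, since $\dim\Sigma\le s$. So the cohomology vanishes below degree $n-1-s=2c-2$. In that degree it equals $\Ext^{-s}(\cI,\omega_M^\bullet)=H^s(M,\cI)^*$. For $\LL$ the argument is the same, with the first argument in degrees $\le-n$.
\end{proof}

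\begin{prop}\label{nonzero}
We have $H^s(M,\cI)\ne0$.
\end{prop}
\begin{proof}
Choose a parabolic subgroup $P$ with $\dim G/P=d$. Let $L\supset T$ be its Levi subgroup, $L'$ the derived group, and $\lambda\colon\Gm\to L$ the connected centre. Write $\gfr=\ufr^-\oplus\lfr\oplus\ufr$ according to the sign of the weights of $\lambda$. Let $J$ be the Jacobian of $X$.

Let $\cM_L$ be the stack of semistable $L$-torsors of degree zero. It is smooth and connected. It is affine over $\cM^{ss}$, because $G/L$ is affine. So it has a normal moduli space $\phi_L\colon\cM_L\to M_L$, of dimension $s$, with an affine map $\nu\colon M_L\to M$. The product of $J$ with the projective moduli space of $L'$-torsors maps onto $M_L$. Hence $\nu$ is finite. Put $\Sigma_1=\nu(M_L)$.

We will construct a nonzero map from $\cI$ to the dualising sheaf $\omega_{\Sigma_1}$. This suffices. Indeed, Serre duality then gives $H^s(\cI|_{\Sigma_1})\neq0$, and this group is a quotient of $H^s(\cI)$ because $\dim\Sigma\le s$.

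For an $L$-module $V$ and a line bundle $\xi$ of degree $g-1$ on $X$, let $\theta(V,\xi)$ be the canonical section of
\begin{equation}\label{deligne}
\det Rq_*(E(V)\otimes\xi)^{-1}\simeq\det Rq_*E(V)^{-1}\otimes\langle\det E(V),\xi\rangle^{-1},
\end{equation}
where $\langle\,,\rangle$ is the Deligne pairing. It vanishes exactly where $E(V)\otimes\xi$ has sections. Fix $\xi$ with $H^0(\xi)=0$ and $\xi^2\not\simeq K_X$. Then $\theta(V,\xi)$ is nonzero at the trivial torsor.

\smallskip\emph{Step 1: the general point.}
Let $E_L$ be a general point of $\cM_L$. It is stable, $\theta(\gfr,\xi)$ is nonzero at it, and $\det E_L(\ufr)^2$ is nontrivial. Also $H^0(E_L(\ufr\oplus\ufr^-))=0$, since this holds for a general $T$-torsor of degree zero. Let $E$ be the induced $G$-torsor and $H=\Aut(E)$.

The weights of $\lambda$ on $\hfr=\Lie H$ are zero. So $H^\circ\subset\Aut(E_L)$, and stability gives $H^\circ=\lambda(\Gm)$. An element of $H$ inverting $\lambda$ would give $E_L(\ufr)\simeq E_L(\ufr^-)$, which we have excluded. Thus $H=\Aut(E_L)$. This group is linearly reductive by Lemma \ref{aut}, so Luna's slice theorem applies \cite{BR}. It shows that $\phi_*$ is exact near $\phi(E)$. It also shows that $\nu$ is unramified at $E_L$, because $H^1(E_L(\lfr))\to H^1(E(\gfr))$ is injective.

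Suppose that two general $L$-torsors induce the same $G$-torsor. The isomorphism carries $\lambda$ to $\lambda^{\pm1}$. With the plus sign, the $L$-torsors are isomorphic. The minus sign can occur only if some element of $N_G(T)$ inverts $\lambda$. Such an element induces an involution $\iota$ of $M_L$ over $M$, and $\iota$ then exchanges the two torsors. Hence the extension $k(M_L)/k(\Sigma_1)$ is either trivial or Galois with group $\{1,\iota\}$.

The section $d\lambda$ of $E(\gfr)$ over $X\times\cM_L$ gives a map $\LL|_{\cM_L}\to\cO[-1]$. This induces
\[
\cI\longrightarrow\nu_*\cK,\qquad\cK=\phi_{L*}(\omega|_{\cM_L}).
\]
By exactness of $\phi_*$, the sheaf $\cI$ maps onto $(\hfr^*\otimes\omega|_E)^H$. This space is a line, since $H$ fixes the generator $d\lambda$ of $\hfr$ and the generator $\theta(\gfr,\xi)$ of $\omega^{-1}|_E$. So $\cI\to\nu_*\cK$ is nonzero. As $\cK$ is torsion free, the map is nonzero at the generic point of $\Sigma_1$.

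\smallskip\emph{Step 2: the trace.}
Let $\omega_L=\det Rq_*E(\lfr)$. We claim that $\phi_{L*}\omega_L$ is a subsheaf of $\omega_{M_L}$. Over the stable locus, the rigidification of $\cM_L$ by $\lambda(\Gm)$ is a smooth tame Deligne--Mumford stack with canonical bundle $\omega_L$, by Lemma \ref{aut}. The two sheaves therefore agree there. The complement is empty if $L'$ is trivial, and otherwise has codimension at least $2(g-1)d(L')-1$. As $\omega_{M_L}$ is reflexive, this proves the claim unless $L'=\SL_2$ and $g=2$.

In that case a general point of the complement is a general $T$-torsor. Its slice has coordinates $t_i,u,v$ of weights $0,\alpha,-\alpha$, where $\pm\alpha$ are the roots of $L$. A generator of $\omega_L$ corresponds to the contraction of $\bigwedge dt_i\wedge du\wedge dv$ with $u\partial_u-v\partial_v$. This is $\pm\bigwedge dt_i\wedge d(uv)$, which is regular on the quotient. The claim follows.

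Put $\cD=\omega_L\otimes\omega^{-1}=\det Rq_*E(\ufr\oplus\ufr^-)^{-1}$. Each $\vartheta\in H^0(\cM_L,\cD)$ now gives a map
\[
\cI\longrightarrow\nu_*\cK\xrightarrow{\ \vartheta\ }\nu_*\omega_{M_L}\xrightarrow{\ \mathrm{tr}\ }\omega_{\Sigma_1}.
\]
At the generic point, the last arrow is the trace of the separable extension $k(M_L)/k(\Sigma_1)$. By \eqref{deligne}, $\vartheta_0=\theta(\ufr,\xi)\theta(\ufr^-,\xi)$ is a nonzero section of $\cD$. This finishes the proof if the extension is trivial. Otherwise it suffices to find $\vartheta$ such that $\vartheta/\vartheta_0$ is not $\iota$-invariant. For then $1$ and $\vartheta/\vartheta_0$ span the extension, and one of $\vartheta_0,\vartheta$ gives a nonzero map.

\smallskip\emph{Step 3: an asymmetric theta function.}
The character $\det\ufr$ is the $m$-th power of a character of $L$, where $m\ge2$ is the Fano index of $G/P$. The finite group scheme $J[m]$ is nontrivial. So it has a nontrivial point $\zeta$ with values in $\Lambda=k$ or $\Lambda=k[\epsilon]/(\epsilon^2)$. The pairing $\langle\det E(\ufr),\zeta\rangle$ is trivial, and \eqref{deligne} gives
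\[
\theta(\ufr,\xi\otimes\zeta)\,\theta(\ufr^-,\xi)\in H^0(\cM_L,\cD)\otimes\Lambda .
\]
Let $f$ be the quotient of this section by $\vartheta_0$. We restrict $f$ to the abelian variety $A$ of $T$-torsors of degree zero, on which $\iota$ also acts.

Let $\Theta_\xi\subset J$ be the theta divisor defined by $\xi$. Each root $\alpha$ gives a faithfully flat map $\alpha\colon A\to J$. No two of the divisors $\alpha^*\Theta_\xi$ have a common component. For $\beta\ne\pm\alpha$ this holds because $(\alpha,\beta)\colon A\to J^2$ is flat. For $\beta=-\alpha$ it holds because $\xi^2\not\simeq K_X$.

The divisor of $f|_A$ is $\sum\alpha^*(\Theta_{\xi\otimes\zeta}-\Theta_\xi)$, the sum being over the roots of $\ufr$. Since $\Theta_\xi$ is an irreducible principal polarisation, $\Theta_{\xi\otimes\zeta}\ne\Theta_\xi$ on $J\times\Spec\Lambda$. So the set where $f|_A$ is not regular is exactly the union of the $\alpha^{-1}\Theta_\xi$ over the roots of $\ufr$. The involution $\iota$ carries this set to the corresponding union for $\ufr^-$, which is different. Hence $f$ is not $\iota$-invariant, and one of its coordinates in a basis of $\Lambda$ gives the required $\vartheta$.
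\end{proof}

\section{The tangent sheaf on the stable locus}

\begin{thm}\label{main}
Let $G$ be almost simple and simply connected, let $g\geq2$, and put $c=(g-1)d(G)$.
\begin{enumerate}
\item[(a)] In every characteristic, for $0\le i\le c-2$ the map $\kappa^i$ is injective and
\[
\dim H^i(\cM^s,\cT_\cM)=\begin{cases}z(g+1)&i=0,\\ 3g-3+zg&i=1,\\ 0&i\geq2.\end{cases}
\]
\item[(b)] Assume \eqref{star} and $c\geq2$. Then
\[
\kappa^i\colon H^i(X,\cT_X)\xrightarrow{\ \sim\ }H^i(\cM^s,\cT_\cM)\qquad\text{for all } i\le2c-4.
\]
The map $\kappa^{2c-3}$ is injective, and its cokernel is nonzero and finite-dimensional.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) is Theorem \ref{stack} together with Lemma \ref{groupcoh}.

For (b), Theorem \ref{stack} and Proposition \ref{HN} identify $H^i(\cM^{ss},\TT)$ with $H^i(X,\cT_X)$ for all $i$. We obtain a long exact sequence
\[
H^i_\Sigma(R\phi_*\TT)\to H^i(X,\cT_X)\xrightarrow{\kappa^i}H^i(\cM^s,\cT_\cM)\to H^{i+1}_\Sigma(R\phi_*\TT)\to H^{i+1}(X,\cT_X).
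\]
By Proposition \ref{local}, $\kappa^i$ is bijective for $i\le2c-4$ and injective for $i=2c-3$. As $2c-2\ge2$, we have $H^{2c-2}(X,\cT_X)=0$. So the cokernel of $\kappa^{2c-3}$ is $H^s(M,\cI)^*$, which is nonzero by Proposition \ref{nonzero}.
\end{proof}

\begin{cor}\label{iff}
The maps $\kappa^0,\kappa^1,\kappa^2$ are all bijective if and only if $p\nmid|Z(G)|$ and $(G,g)$ is none of $(\SL_2,2)$, $(\SL_2,3)$, $(\SL_3,2)$.
\end{cor}
\begin{proof}
If $p$ divides $|Z(G)|$, then Theorem \ref{stack} gives $\dim H^0(\cM^s,\cT_\cM)\geq z(g+1)>0$. So $\kappa^0$ is not surjective.

Suppose now that $p\nmid|Z(G)|$. If $c\geq4$, apply Theorem \ref{main}(a). If $c\le3$, then $G$ is classical, so \eqref{star} holds. For $c=3$ we have $2c-4=2$, and Theorem \ref{main}(b) gives the three isomorphisms. The cases with $c=2$ are $(\SL_2,3)$ and $(\SL_3,2)$, and there Theorem \ref{main}(b) shows that $\kappa^1$ is not surjective.

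The only case with $c=1$ is $(\SL_2,2)$. Here $M\simeq\PP^3$ and $\Sigma$ is the Kummer surface \cite{NR1,LP}. Thus $M-\Sigma$ is affine, and $H^0(\cM^s,\cT_\cM)$ is infinite-dimensional.
\end{proof}

\section{The cotangent bundle}

Let $\Omega_\cM$ be the dual of $\cT_\cM$. Its cohomology on $\cM^s$ is given for $j\le2$ in \cite[Theorem 7.1]{BP}. Under \eqref{star} the preceding sections extend this range as well.

\begin{thm}
Assume \eqref{star} and $c\geq2$. Then $H^j(\cM^s,\Omega_\cM)\simeq H^{j-1}(X,\cO_X)$ for all $j\le2c-3$.
\end{thm}
\begin{proof}
By Propositions \ref{HN} and \ref{KS} and the projection formula,
\[
H^j(\cM^{ss},\LL)=H^j(X\times\cM,E(\gfr)\otimes\mathrm{pr}^*K_X)=H^{j-1}(X,\cO_X)
\]
for all $j$. On $\cM^s$ we have $\LL=\Omega_\cM$, by Lemma \ref{aut}. By the last assertion of Proposition \ref{local}, restriction to $\cM^s$ is bijective for $j\le2c-3$.
\end{proof}

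\end{document}
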